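# A short proof of the tensor product theorems for modulation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feichtinger, Pilipović and Prangoski identified the modulation spaces associated to projective and injective tensor products of Wiener amalgam spaces. We derive both of their theorems from one cutoff identity. Summing the identity gives one inclusion, and integrating it gives the other. The estimates needed are the triangle inequality and Hölder's inequality for sequences. A short supplement removes the restrictions on the exponents and on the first local component.

## 1. The theorem, and what is new

### Definitions

Write $T_xf=f(\cdot-x)$ and $M_\xi f(t)=e^{2\pi i\xi t}f(t)$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $\mathcal D=C_c^\infty(\mathbb R^d)$. A *weight* is a positive measurable function $w$ with $w(x+y)\le Cw(x)(1+|y|)^\tau$ for some $C,\tau>0$.

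A *TMIB space* is a Banach space $E$ with continuous dense inclusions $\mathcal S(\mathbb R^d)\subset E\subset\mathcal S'(\mathbb R^d)$, on which $T_x$ and $M_\xi$ act with polynomially bounded operator norms. Its Fourier image $\mathcal FE$ has the norm $\|\mathcal Fe\|=\|e\|_E$.

Fix $0\le\phi\in\mathcal D$, supported in $(-1,1)^d$, whose translates $\phi_k=T_k\phi$, $k\in\mathbb Z^d$, sum to $1$. For $1\le p\le\infty$, the amalgam space $W^p_w(E)$ consists of the distributions $f$ such that every $\phi_kf$ lies in $E$ and
$$\|f\|_{W^p_w(E)}=\big\|\big(w(k)\|\phi_kf\|_E\big)_k\big\|_p<\infty .$$
**When $p=\infty$ we also require the sequence to tend to zero.**

These are the spaces $W(E,L^p_w)$, $p<\infty$, and $W(E,L^\infty_{w,0})$ of [FPP]. That paper uses the $L^p_w$ norm of $\sum_k\|\phi_kf\|_E1_{k+[-1,1]^d}$. The two norms are equivalent because the cubes have bounded overlap and $w\asymp w(k)$ on the $k$th cube.

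For a window $g\in\mathcal S\setminus\{0\}$, let $V_gf(x,\xi)=\langle f,\overline{M_\xi T_xg}\rangle$. Following [DPPV], the modulation space associated to a space $Y$ of distributions on $\mathbb R^{2d}$ is
$$\mathcal M[Y]=\{f\in\mathcal S':V_gf\in Y\},\qquad \|f\|_{\mathcal M[Y]}=\|V_gf\|_Y .$$

**Theorem 1** ([FPP, Theorems 4.2 and 5.1]). *Let $E,F$ be TMIB spaces, with translations acting isometrically on $F$. Let $v,w$ be weights and $p,q\in[1,\infty]$. For every window, and with equivalent norms,*
$$\mathcal M\big[W^p_v(F)\,\hat\otimes_\pi\,\mathcal FW^q_w(E)\big]=W^1_{vw}(E)\qquad\text{if }\ \tfrac1p+\tfrac1q\ge1,$$
$$\mathcal M\big[W^p_v(F)\,\hat\otimes_\epsilon\,\mathcal FW^q_w(E)\big]=W^\infty_{vw}(E)\qquad\text{if }\ \tfrac1p+\tfrac1q\le1 .$$

With our convention at $\infty$, these two lines are exactly the seven cases listed in [FPP].

### Previous proofs

The proof in [FPP] describes $\mathcal M[Y]$ as the range of the adjoint $V_g^*$, using [DPPV, Proposition 4.4]. The projective case then needs a series expansion of tensors and a convolution estimate in a weighted Fourier algebra. That estimate is proved with powers of the Laplacian, the Leibniz rule and a double partition of unity. The injective case is a separate argument, based on the duality theorem for amalgam spaces.

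Debrouwere and Prangoski [DP] later developed a Gabor frame theory for $\mathcal M[Y]$, based on twisted convolution. It gives another route to identities of this kind, such as $\mathcal M[L^2\hat\otimes_\pi L^2]=\mathcal FM^{2,1}$. For the full statement, I know of no proof simpler than the original.

### What is new

The main contribution is the proof in Section 3, which treats both tensor norms together. It uses no adjoint transform, convolution estimate, expansion of general tensors, duality of amalgam spaces or Gabor frames. It uses no lemma of [FPP]. Even independence of the window is proved directly, in Section 4.

Section 5 extends Theorem 1 to all $p,q$ and all TMIB spaces $F$. To my knowledge this extension is new.

Some ingredients are borrowed. Treating amalgam spaces through sequences of local pieces goes back to Feichtinger [F]. A series like the one in Step 1 below occurs in [FPP, Lemmas 4.4 and 5.3], where $V_g^*$ is then applied to it. A localized multiplication by $g(t-x)$ occurs in their proof of Theorem 5.1. The kernels $g(t-x)f(t)$ are those of the product-convolution operators of Busby and Smith [BS].

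## 2. Setting

Put
$$A=W^p_v(F),\qquad B=W^q_w(E),\qquad X=A\hat\otimes_\alpha B,\quad \alpha\in\{\pi,\epsilon\}.$$
Fix $\tau$ large enough for all the polynomial bounds involved. Constants in $\lesssim$ may depend on the spaces, the weights and the fixed test functions.

**Tensor norms.** For $u=\sum a_i\otimes b_i\in A\otimes B$, the definitions are [R]
$$\|u\|_\pi=\inf\sum\|a_i\|_A\|b_i\|_B,\qquad \|u\|_\epsilon=\sup_{\|\lambda\|_{A'}\le1}\Big\|\sum\lambda(a_i)b_i\Big\|_B ,$$
where the infimum is over all finite representations of $u$. For both norms, $\|S\otimes T\|\le\|S\|\|T\|$.

**Kernels.** Amalgam spaces embed continuously in $\mathcal S'$. Indeed, if $\psi\in\mathcal D$ equals $1$ on $\operatorname{supp}\phi$, then $|\langle b,\theta\rangle|\le\sum_k\|\phi_kb\|_E\|\theta\,T_k\psi\|_{E'}$. The last factor decays rapidly in $k$, uniformly for $\theta$ in bounded subsets of $\mathcal S$.

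By the Schwartz kernel theorem, $a\otimes b\mapsto a(x)b(t)$ therefore extends to a continuous map $\kappa:X\to\mathcal S'(\mathbb R^{2d})$. We call $\kappa u$ the *kernel* of $u$. This is how the tensor products in Theorem 1 are regarded as spaces of distributions. The map $\kappa$ is known to be injective, but we will not use this.

The map $I\otimes\mathcal F$ is an isometry of $X$ onto $A\hat\otimes_\alpha\mathcal FB$. Also, $V_{\bar g}f$ is the Fourier transform in $t$ of
$$K^g_f(x,t)=g(t-x)f(t).$$
Let $r=1$ if $\alpha=\pi$ and $r=\infty$ if $\alpha=\epsilon$, and write $W=W^r_{vw}(E)$. Theorem 1 thus follows from two assertions, for each $g\in\mathcal S\setminus\{0\}$:

* **(U)** If $f\in W$, then $K^g_f$ is the kernel of some $u\in X$ with $\|u\|_X\lesssim\|f\|_W$.
* **(L)** If $f\in\mathcal S'$ and $K^g_f$ is the kernel of $u\in X$, then $f\in W$ and $\|f\|_W\lesssim\|u\|_X$.

**Multiplication.** Modulations are strongly continuous on $E$, by density of $\mathcal S$. For $h\in\mathcal S$, Fourier inversion gives $he=\int\hat h(\xi)M_\xi e\,d\xi$, as in [DPPV, Proposition 3.2]. Hence, uniformly in $x$,
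$$\|(T_xh)e\|_E\lesssim\|h\|_*\|e\|_E,\qquad\text{where }\ \|h\|_*=\int|\hat h(\xi)|(1+|\xi|)^{2\tau}d\xi. \tag{1}$$
The same holds in $F$.

Modulations commute with multiplication by $\phi_k$. So they have norm $\lesssim(1+|\xi|)^\tau$ on $A$ and $B$, and they are strongly continuous there by dominated convergence. By density of $A\otimes B$, the operators $M_{-\xi}\otimes M_\xi$ are strongly continuous on $X$. We may therefore define $G_hu=\int\hat h(\xi)(M_{-\xi}\otimes M_\xi)u\,d\xi$, and
$$\|G_hu\|_X\lesssim\|h\|_*\|u\|_X,\qquad \kappa(G_hu)=h(t-x)\,\kappa u. \tag{2}$$

## 3. The proof

We first take a window $g\in\mathcal D$ with $\int g=1$. Choose $\chi\in\mathcal D$ equal to $1$ on $\operatorname{supp}\phi-\operatorname{supp}g$, and put $\chi_k=T_k\chi$. Since $x-k=(t-k)-(t-x)$, we have
$$\boxed{\ g(t-x)\,\chi_k(x)\,\phi_k(t)=g(t-x)\,\phi_k(t).\ } \tag{3}$$
The sum of (3) over $k$ is $g(t-x)$, which will give (U). The integral of (3) over $x$ is $\phi_k(t)$, which will give (L).

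Abbreviate $v_k=v(k)$ and $w_k=w(k)$.

**Lemma.** *Let $c$ be a finitely supported scalar sequence, $a\in A$ and $f\in W$. Then*

(a) $\big\|\sum c_k\chi_k\big\|_A\lesssim\|(v_kc_k)\|_p$;

(b) $\|(v_k\langle a,\chi_k\rangle)\|_p\lesssim\|a\|_A$;

(c) $\big\|\sum c_k\phi_kf\big\|_B\lesssim\|(c_kw_k\|\phi_kf\|_E)\|_q$.

*Proof.* Translations are isometries of $F$, so
$$\|\chi_k\|_F\lesssim1,\qquad|\langle e,\chi_k\rangle|\lesssim\|e\|_F\quad(e\in F). \tag{4}$$
Choose $R$ so that $\phi_j\chi_k=\phi_j\phi_k=0$ when $|j-k|>R$. Write $k\sim j$ when $|j-k|\le R$; then $v_j\asymp v_k$ and $w_j\asymp w_k$. By (1), (4) and $a=\sum_k\phi_ka$,
$$\begin{aligned}
v(j)\Big\|\phi_j\sum_kc_k\chi_k\Big\|_F&\lesssim\sum_{k\sim j}v_k|c_k|,\\
v_j|\langle a,\chi_j\rangle|&\lesssim\sum_{k\sim j}v(k)\|\phi_ka\|_F,\\
w_j\Big\|\phi_j\sum_kc_k\phi_kf\Big\|_E&\lesssim\sum_{k\sim j}|c_k|w_k\|\phi_kf\|_E .
\end{aligned}$$
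Each right side is a sum of a fixed number of shifts of one sequence. Take $\ell^p$ or $\ell^q$ norms in $j$. ∎

### Step 1: summing gives (U)

Let $f\in W$ and $s_k=v_kw_k\|\phi_kf\|_E$. For finite $J\subset\mathbb Z^d$, put
$$u_J=\sum_{k\in J}\chi_k\otimes\phi_kf .$$
In the projective case, (a) and (c) applied to each term give
$$\|u_J\|_\pi\lesssim\sum_{k\in J}s_k .$$
In the injective case, let $\|\lambda\|_{A'}\le1$. By (a), $|\sum c_k\lambda(\chi_k)/v_k|\lesssim\|c\|_p$. Thus $\|(\lambda(\chi_k)/v_k)\|_{p'}\lesssim1$, where $p'$ is the conjugate exponent. Since $q\ge p'$, (c) gives
$$\|u_J\|_\epsilon\lesssim\sup_{\|\lambda\|\le1}\big\|\big(s_k\lambda(\chi_k)/v_k\big)_{k\in J}\big\|_q\lesssim\max_{k\in J}s_k. \tag{5}$$

In either case the Cauchy criterion shows that $u_0=\sum_k\chi_k\otimes\phi_kf$ converges in $X$, with $\|u_0\|_X\lesssim\|f\|_W$. By (2) and (3), the kernel of $G_gu_0$ is
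$$\sum_kg(t-x)\chi_k(x)\phi_k(t)f(t)=g(t-x)f(t).$$
So $u=G_gu_0$ satisfies (U).

### Step 2: integrating gives (L)

Define $\lambda_k\in A'$ and $P_k:B\to E$ by
$$\lambda_k(a)=v_k\langle a,\chi_k\rangle,\qquad P_kb=w_k\phi_kb .$$
Define $D_k:A\otimes B\to E$ by $D_k(a\otimes b)=\lambda_k(a)P_kb$, and put $Du=(D_ku)_k$.

In the projective case $q\le p'$, so Hölder's inequality and (b) give
$$\sum_k\|D_k(a\otimes b)\|_E=\sum_k|\lambda_k(a)|\,\|P_kb\|_E\lesssim\|a\|_A\|b\|_B .$$
Hence $D$ extends to a bounded map $X\to\ell^1(E)$.

In the injective case, $\|\lambda_k\|\lesssim1$ and $\|P_k\|\le1$ give $\|D_ku\|_E\lesssim\|u\|_\epsilon$. Also $D_k(a\otimes b)\to0$ as $|k|\to\infty$. Hence $D$ extends to a bounded map $X\to c_0(E)$.

For $\theta\in\mathcal D$, the formula
$$\langle D_ku,\theta\rangle=v_kw_k\langle\kappa u,\chi_k\otimes\phi_k\theta\rangle$$
holds for elementary tensors, and so for all $u\in X$. If $\kappa u=K^g_f$, then by (3) the pairing on the right equals
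$$\Big\langle f(t),\ \theta(t)\int g(t-x)\chi_k(x)\phi_k(t)\,dx\Big\rangle=\langle\phi_kf,\theta\rangle .$$
Thus $Du=(v_kw_k\phi_kf)_k$. It follows that $f\in W$ and $\|f\|_W=\|Du\|\lesssim\|u\|_X$, which is (L). ∎

## 4. Arbitrary windows

The space $\mathcal M[Y]$ is known not to depend on the window [DPPV, Section 4]. To keep the proof self-contained, we check (U) and (L) directly for any $g\in\mathcal S\setminus\{0\}$.

For (L), choose $h\in\mathcal D$ with $\int hg=1$. If $u$ has kernel $K^g_f$, then $G_hu$ has kernel $K^{hg}_f$. Apply Step 2 with the window $hg$.

For (U), take $\chi=1$ on $\operatorname{supp}\phi-\operatorname{supp}\phi$, and put $u_j=\sum_k\chi_{k-j}\otimes\phi_kf$ for $j\in\mathbb Z^d$. After reindexing (a), the estimates of Step 1 apply with $v_{k-j}$ in place of $v_k$. So $\|u_j\|_X$ is at most $\|f\|_W$ times a polynomial in $|j|$. As in (3), $\chi_{k-j}(x)=1$ wherever $\phi_j(t-x)\phi_k(t)\ne0$. Hence $G_{\phi_jg}u_j$ has kernel $K^{\phi_jg}_f$. Since $\|\phi_jg\|_*$ decays faster than any power of $|j|$, the series $\sum_jG_{\phi_jg}u_j$ converges absolutely in $X$. Its sum has kernel $K^g_f$ and norm $\lesssim\|f\|_W$.

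This completes the proof of Theorem 1. ∎

## 5. Supplement: all exponents and all local components

This section is not needed for Theorem 1.

**Theorem 2.** *Let $E,F$ be arbitrary TMIB spaces, let $v,w$ be weights, and let $p,q\in[1,\infty]$. Put $\rho(x)=\|T_x\phi\|_F$ and*
$$\frac1{r_\pi}=\min\Big\{1,\frac1p+\frac1q\Big\},\qquad\frac1{r_\epsilon}=\max\Big\{0,\frac1p+\frac1q-1\Big\}.$$
*Then for $\alpha\in\{\pi,\epsilon\}$ and every window, with equivalent norms,*
$$\mathcal M\big[W^p_v(F)\,\hat\otimes_\alpha\,\mathcal FW^q_w(E)\big]=W^{r_\alpha}_{\rho vw}(E).$$

The exponents are those of the diagonal of $\ell^p\hat\otimes_\alpha\ell^q$. Averaging over signs, used below, is the classical way to compute such diagonals; see [H] and [R, Chapter 2].

*Proof.* **Arbitrary $F$.** The function $\rho$ is continuous and positive, and $\rho(x+y)\le\|T_y\|_{F\to F}\,\rho(x)$. So $\rho$ is a weight. For $\theta,\psi\in\mathcal D$ and $e\in\mathcal S$, a change of variable gives
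$$\langle e,T_k\theta\rangle\,T_k\psi=\int T_k(\psi\,T_y\theta)\cdot T_ye\,dy .$$
The integrand is continuous in $y$ with values in $\mathcal S$. It vanishes outside a compact set that depends only on $\theta$ and $\psi$. By (1) and density,
$$|\langle e,T_k\theta\rangle|\,\|T_k\psi\|_F\lesssim\|e\|_F\qquad(e\in F,\ k\in\mathbb Z^d).$$
Take first $(e,\theta,\psi)=(\phi_k,\phi,\chi)$, and then $(\theta,\psi)=(\chi,\phi)$. This gives
$$\|\chi_k\|_F\lesssim\rho(k),\qquad\rho(k)|\langle e,\chi_k\rangle|\lesssim\|e\|_F .$$
These bounds replace (4), which was the only use of isometric translations. The three displayed estimates in the proof of the Lemma now hold with $v_k:=\rho(k)v(k)$, and we use this meaning of $v_k$ from here on.

Let $r=r_\alpha$ and $W=W^r_{\rho vw}(E)$. The arguments of Sections 3 and 4 apply once we know
$$\|u_J\|_\alpha\lesssim\|(s_k)_{k\in J}\|_r,\qquad\|Du\|_{\ell^r(E)}\lesssim\|u\|_\alpha\quad(u\in A\otimes B). \tag{6}$$
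Section 3 proves (6) for the exponents of Theorem 1. Two ranges remain. Let $\mathbb E$ denote the average over all signs $\sigma\in\{\pm1\}^J$.

**The case $\alpha=\pi$, $1/r=1/p+1/q<1$.** The bound for $D$ follows from Hölder's inequality and (b), as before.

For $u_J$, discard the indices with $s_k=0$. Put $t_k=s_k^{r/p}$ for $k\in J$, or $t_k=1$ if $p=\infty$. Then
$$u_J=\mathbb E\Big[\Big(\sum_{k\in J}\sigma_k\frac{t_k}{v_k}\chi_k\Big)\otimes\Big(\sum_{k\in J}\sigma_k\frac{v_k}{t_k}\phi_kf\Big)\Big].$$
By (a) and (c), $\|u_J\|_\pi\lesssim\|(t_k)\|_p\|(s_k/t_k)\|_q=\|(s_k)_{k\in J}\|_r$.

**The case $\alpha=\epsilon$, $1/r=1/q-1/p'>0$.** The bound for $u_J$ follows by using Hölder's inequality in the last step of (5).

For $D$, fix $u\in A\otimes B$ and put $\delta_k=\|D_ku\|_E$. Let $J$ be a nonempty finite set on which $\delta_k>0$. Set
$$c_k=\delta_k^{r/p'}\quad(k\in J),\qquad b_\sigma=\sum_{k\in J}\sigma_kc_k(\lambda_k\otimes I)u\in B.$$
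By (b), $\|\sum_{k\in J}\sigma_kc_k\lambda_k\|_{A'}\lesssim\|c\|_{p'}$, so $\|b_\sigma\|_B\lesssim\|c\|_{p'}\|u\|_\epsilon$. Moreover $c_kD_ku=\mathbb E[\sigma_kP_kb_\sigma]$ for $k\in J$. The triangle inequality in $\ell^q(E)$ gives
$$\Big(\sum_{k\in J}\delta_k^r\Big)^{1/q}=\|(c_k\delta_k)_{k\in J}\|_q\le\mathbb E\|b_\sigma\|_B\lesssim\Big(\sum_{k\in J}\delta_k^r\Big)^{1/p'}\|u\|_\epsilon .$$
Dividing and taking the supremum over $J$ proves (6). ∎

For example, for every $1\le p<\infty$,
$$\mathcal M[L^p\hat\otimes_\pi L^2]=W(L^2,L^r),\qquad \tfrac1r=\min\{1,\tfrac1p+\tfrac12\}.$$
Theorem 1 gives this for $p\le2$.
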